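# On the High-SNR Sum Capacity of Optical Intensity Multiple Access Channels With Per-User Intensity Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $K$-user optical intensity multiple access channel in which every user has its own peak and average constraint. Letting the users cooperate gives an upper bound on the sum capacity. For every $K$ and all constraints, we determine exactly when this bound is tight at high signal-to-noise ratio (SNR). It is tight if and only if the users can meet their constraints by sharing out the digits of a mixed-radix expansion of a truncated exponential random variable, possibly with time sharing. For two users with arbitrary peaks, this gives the asymptotic sum capacity on a nonempty open set of active average constraints. For four or more users, the bound is loose for almost all peaks, whatever the average constraints are. We also determine the asymptotic corner points of the two-user peak-limited capacity region.

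## I. Introduction

In an intensity-modulated optical link, the input is nonnegative, and both its peak and its average are limited. For a single transmitter, the high-SNR capacity is governed by the largest differential entropy that these limits allow [4]. When several transmitters illuminate one receiver, the relevant quantity is the entropy of the sum of their inputs.

If the transmitters cooperate, their inputs may be arbitrarily dependent. Chen, Li, Zhang, Zhang and Zhou [1] described the feasible sums by finitely many stop-loss inequalities and obtained the high-SNR capacity. In a multiple access channel (MAC) the inputs are independent, and less is known. Capacity bounds appear in [5] and [2]. Zhou and Zhang [2] found the asymptotic capacity region under average constraints alone, and bounded the two-user peak-limited region to within about 0.09 bits. The closest work is that of Li, Chen and Zhou [3]. They decompose entropy-maximizing distributions between two users, which closes some of the high-SNR gaps in the sum capacity and narrows others. For many users with equal peaks, Ordentlich [9] maximized the entropy over symmetric inputs. A discrete counterpart is studied in [10].

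To our knowledge, these works leave the following question open, both for more than two users and for two users under both kinds of constraint. *For which constraints do independent transmitters lose nothing at high SNR?* We answer it completely. The proof uses the stop-loss theorem of [1] and Lewis's factorization of the uniform distribution [6]. The main results are as follows.

1. *Condition for tightness:* We give a necessary and sufficient condition for the MAC to attain the cooperative capacity, and the asymptotic sum capacity whenever it holds; see Theorem 2.
2. *Many users:* The peak vectors for which the condition can hold form a set of Hausdorff dimension $\log_2K+o(1)$, which is Lebesgue null for every $K\ge4$; see Theorem 3.
3. *Two users:* The condition holds on an open set of average constraints. It has a closed form when one peak is an odd multiple of the other; see Theorem 4.
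4. *Corner points:* The pentagonal outer bound on the two-user peak-limited region is asymptotically tight only for equal peaks; see Theorem 5.

When the condition fails, we prove that the loss is positive, but we do not evaluate it. In particular, we do not settle the conjecture that Ordentlich's maximum holds without symmetry.

Sec. II formulates the problem, and Sec. III collects the tools. Sec. IV states the condition, and Sec. V gives its consequences. The main proofs are in Sec. VI, and Sec. VII describes the signaling. Sec. VIII concludes. Logarithms are natural unless a base is shown.

| Notation | Meaning |
|---|---|
| $[K]$ | The set $\{1,\dots,K\}$ |
| $h(\cdot)$ | Differential entropy, equal to $-\infty$ if there is no density |
| $D(\cdot\Vert\cdot)$ | Relative entropy |
| $(x)_+$ | $\max\{x,0\}$ |
| $\lvert E\rvert$ | Lebesgue measure of $E$ |
| $c_\sigma$ | $\frac12\log(2\pi e\sigma^2)$ |

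## II. Channel Model, Problem Formulation, and Outline

### A. Channel Model

The channel output is
$$Y=S+Z,\qquad S=X_1+\dots+X_K,$$
where $K\ge2$ and $Z\sim\mathcal N(0,\sigma^2)$ is independent of the inputs. Channel gains are absorbed into the inputs, which satisfy
$$0\le X_k\le a_k,\qquad \mathbb E[X_k]\le b_k,\qquad k\in[K].\tag{1}$$
Here $0<b_k\le a_k$, and we normalize $\sum_ka_k=1$. Write $\alpha_k=b_k/a_k$ and $b=\sum_kb_k$. The channel is *peak-limited* if all $\alpha_k=1$.

Averages are taken over a codeword, so coded time sharing is allowed. The sum capacity is [11]
$$C(\sigma)=\sup I(S;Y\mid Q).$$
The supremum is over finitely valued $Q$ and inputs that satisfy (1) and are independent given $Q$. We call these *MAC inputs*. By Carathéodory's theorem, $K+2$ values of $Q$ suffice. The cooperative capacity $C_{\rm co}(\sigma)$ is the supremum of $I(S;Y)$ over all joint laws satisfying (1).

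### B. Problem Formulation and Simplification

Let $\eta$ be the supremum of $h(S\mid Q)$ over MAC inputs. Let $\gamma$ be the supremum of $h(S)$ over all joint laws satisfying (1). Then $\log b_1\le\eta\le\gamma\le0$.

**Proposition 1.** *Both suprema are attained, and as $\sigma\downarrow0$,*
$$C(\sigma)=\eta-c_\sigma+o(1),\qquad C_{\rm co}(\sigma)=\gamma-c_\sigma+o(1).$$

*Proof.* See Appendix A. The second expansion is also in [1]. ∎

The asymptotic loss caused by independence is therefore
$$\Delta=\lim_{\sigma\downarrow0}\bigl(C_{\rm co}(\sigma)-C(\sigma)\bigr)=\gamma-\eta.$$
Our problem is to decide when $\Delta=0$.

### C. Outline of Approach

- *Stage 1:* If $\Delta=0$, then in every time-sharing slot $S$ has the optimal cooperative density.
- *Stage 2:* Independence forces every stop-loss constraint, except the one on the mean, to be slack. That density is therefore truncated exponential.
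- *Stage 3:* Every decomposition of this density into independent nonnegative summands shares out its digits.
- *Stage 4:* We determine which peaks and averages such a sharing can produce.

## III. Preliminaries

### A. Stop-Loss Constraints

Put $A_0=0$ and $A_k=a_1+\dots+a_k$.

**Proposition 2** ([1, Sec. IV]). *Suppose that $\alpha_1\ge\dots\ge\alpha_K$ and $\alpha_K\le\frac12$. A random variable $S\in[0,1]$ is a sum of possibly dependent inputs satisfying (1) if and only if*
$$\mathbb E[(S-A_k)_+]\le\sum_{j>k}b_j,\qquad k=0,\dots,K-1.\tag{2}$$

In [1] the ratios are strictly ordered. To handle ties, merge the users with equal ratios and divide their joint input in proportion to their peaks. Necessity holds at every index because $(S-A_k)_+\le\sum_{j>k}X_j$.

### B. Truncated Exponential Distributions

For $\lambda\ge0$ and $\ell>0$, let $p_{\lambda,\ell}$ be the density proportional to $e^{-\lambda s}$ on $[0,\ell]$. Its mean is
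$$m_\lambda(\ell)=\frac1\lambda-\frac{\ell}{e^{\lambda\ell}-1},\qquad m_0(\ell)=\frac\ell2 .$$
Set $w_\lambda=m_\lambda'$. Then $w_\lambda(\ell)=-\beta'(\lambda\ell)$, where $\beta(x)=x/(e^x-1)$ is decreasing and convex. Hence $w_\lambda$ is nonnegative and nonincreasing.

Define $\lambda^*=0$ if $b\ge\frac12$. Otherwise let $\lambda^*>0$ be the unique solution of $m_{\lambda^*}(1)=b$. Every density $p$ on $[0,1]$ with mean at most $b$ satisfies
$$h(p)\le h(p_{\lambda^*,1})-D(p\Vert p_{\lambda^*,1}),\tag{3}$$
as one sees by expanding the relative entropy.

### C. Digit Schemes

**Definition 1.** A *digit scheme* $\omega$ is a sequence $(u_j,r_j)_{j\ge1}$ of *owners* $u_j\in[K]$ and integer *radices* $r_j\ge2$. Put $\ell_0=1$, $\ell_j=\ell_{j-1}/r_j$, and
$$E_k(\omega)=\bigcup_{j:\,u_j=k}(\ell_j,\ell_{j-1}].$$
The *peak vector* of $\omega$ is $(|E_1|,\dots,|E_K|)$. The set of all peak vectors is denoted by $\mathcal G_K$.

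Given $\omega$ and $\lambda$, take independent digits
$$D_j\in\{0,\ell_j,\dots,(r_j-1)\ell_j\},\qquad \mathbb P\{D_j=d\}\propto e^{-\lambda d}.$$
Let $X_k^{\omega,\lambda}=\sum_{j:\,u_j=k}D_j$.

Convolving the law of $D_j$ with $p_{\lambda,\ell_j}$ gives $p_{\lambda,\ell_{j-1}}$. Since $\ell_j\to0$, the sum of all the digits has density $p_{\lambda,1}$. This independence of digits is classical; see [12] for radix two. The maximum of $D_j$ is $\ell_{j-1}-\ell_j$, and its mean is $m_\lambda(\ell_{j-1})-m_\lambda(\ell_j)$. Hence
$$\operatorname{ess\,sup}X_k^{\omega,\lambda}=|E_k|,\qquad \mathbb E\bigl[X_k^{\omega,\lambda}\bigr]=\int_{E_k}w_\lambda(\ell)\,d\ell.\tag{4}$$

**Proposition 3** (Lewis [6]; see also [7], [8]). *Let $U,V\ge0$ be independent, with $U+V$ uniform on $[0,1]$. Then there is a two-user digit scheme $\omega$ such that $U$ and $V$ have the laws of $X_1^{\omega,0}$ and $X_2^{\omega,0}$.*

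Factorizations that end with a uniform component correspond here to schemes whose owner is eventually constant.

## IV. Conditions for Independent Decomposability and for Tightness

### A. Decomposition Result

We first extend Proposition 3 to $K$ summands and to all $\lambda$.

**Theorem 1.** *Let $X_1,\dots,X_K\ge0$ be independent, and let $\lambda\ge0$. Their sum has density $p_{\lambda,1}$ if and only if there is a digit scheme $\omega$ such that each $X_k$ has the law of $X_k^{\omega,\lambda}$.*

*Proof.* See Sec. VI-A. ∎

### B. Tightness of the Cooperative Bound

**Theorem 2.** *The following claims are equivalent.*

1. *$\Delta=0$.*
2. *There are finitely many digit schemes $\omega_q$, each with peak vector $\mathbf a=(a_1,\dots,a_K)$, and probability weights $t_q$, such that*
$$\sum_qt_q\int_{E_k(\omega_q)}w_{\lambda^*}(\ell)\,d\ell\le b_k,\qquad k\in[K].\tag{5}$$

*When they hold,*
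$$C(\sigma)=\log\int_0^1e^{-\lambda^*s}\,ds+\lambda^*b-c_\sigma+o(1).\tag{6}$$

*Proof.* See Sec. VI-B. ∎

**Corollary 1.** *If $\mathbf a\notin\mathcal G_K$, then $\Delta>0$ for all average constraints. If $b\ge\frac12$, then $\Delta=0$ if and only if $\mathbf a\in\mathcal G_K$ and every $\alpha_k\ge\frac12$. If $b<\frac12$, then (5) can hold only with equality for every $k$.*

*Proof.* The first claim is immediate. The second follows from $w_0\equiv\frac12$. For the third, the left sides of (5) sum to $m_{\lambda^*}(1)=b$. ∎

## V. Asymptotic Capacity Results

### A. Many Users

Let $\zeta$ be the Riemann zeta function, and let $s_K>1$ solve $(K-1)(\zeta(s_K)-1)=1$.

**Theorem 3.** *The Hausdorff dimension of $\mathcal G_K$ satisfies*
$$\log_2K\le\dim_{\rm H}\mathcal G_K\le s_K,$$
*and $s_K=\log_2K+o(1)$ as $K\to\infty$. For $K\ge4$ we have $s_K<K-1$. Thus, for $K\ge4$ and almost every $\mathbf a$ in the simplex, $\Delta>0$ for all average constraints.*

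*Proof.* See Appendix B. ∎

In contrast, $\mathcal G_2$ is the whole simplex, by Algorithm 1 below. The two-user peak-limited sum capacity is treated in [3], and we claim no novelty for it.

### B. Two Users With Average Constraints

**Theorem 4.** *Let $K=2$, $a_2=a\le\frac12$ and $b<\frac12$, and write $m=m_{\lambda^*}$.*

1. *If $\Delta=0$, then*
$$m(2a)-m(a)\le b_2\le m(a).\tag{7}$$
2. *If $1/a$ is an even integer, then $\Delta=0$ if and only if (7) holds.*
3. *For every $a$, the set of pairs $(b_1,b_2)$ with $b<\frac12$ and $\Delta=0$ has nonempty interior.*

*Proof.* See Appendix C. ∎

### C. Corner Points

Consider two peak-limited users. The single-user bounds $R_k\le\log a_k-c_\sigma+o(1)$ and the cooperative bound $R_1+R_2\le-c_\sigma+o(1)$ define a pentagon. At the corner where user 1 has full rate, it allows $R_2=\log(1+a_2/a_1)$.

**Theorem 5.** *Write $a_2/a_1=n+\theta$, with $n\ge0$ an integer and $0\le\theta<1$. Among achievable rate pairs with $R_1=\log a_1-c_\sigma+o(1)$, the largest possible value of $\limsup_{\sigma\downarrow0}R_2$ is*
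$$(1-\theta)\log(n+1)+\theta\log(n+2).\tag{8}$$

*Proof.* See Appendix D. ∎

By strict concavity, (8) is smaller than $\log(1+a_2/a_1)$ unless $a_2/a_1$ is an integer. So the sum-rate bound is always attained asymptotically, but both corners of the pentagon are attained only when $a_1=a_2$. Inner bounds that pair a uniform input with a discrete one are given in [2]. Our contribution in Theorem 5 is the converse.

## VI. Derivation of the Decomposition and Tightness Results

### A. Proof of Theorem 1

Sufficiency was shown in Sec. III-C. For necessity, first let $\lambda=0$.

**Lemma 1.** *Let $X_1,\dots,X_K\ge0$ be independent, with sum uniform on $[0,\ell]$. There are an index $k$ and an integer $r\ge2$ such that $X_k$ has the law of an independent sum $D+X_k'$. Here $D$ is uniform on $\{0,\ell/r,\dots,(r-1)\ell/r\}$, $X_k'\ge0$, and the independent sum $X_k'+\sum_{j\ne k}X_j$ is uniform on $[0,\ell/r]$.*

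*Proof.* The summands are bounded, so their characteristic functions are entire. Their product has a simple zero at $2\pi/\ell$. Hence exactly one of them, say that of $X_k$, vanishes there.

Apply Proposition 3, scaled by $\ell$, to $X_k$ and $V=\sum_{j\ne k}X_j$. The characteristic function of the first digit $D$ vanishes at $2\pi/\ell$, while that of $V$ does not. So $D$ belongs to $X_k$. Let $X_k'$ be the sum of the other digits of $X_k$. The digits after the first sum to a uniform variable on $[0,\ell/r]$, where $r$ is the first radix. This proves the lemma. ∎

Repeated use of Lemma 1 produces a digit scheme $\omega$. After $J$ steps, $X_k$ has the law of the sum of its digits among $D_1,\dots,D_J$ and an independent remainder in $[0,\ell_J]$. Letting $J\to\infty$ shows that $X_k$ has the law of $X_k^{\omega,0}$.

For general $\lambda$, multiply the law of each $X_k$ by $e^{\lambda x}$ and normalize. This tilting commutes with convolution, so the tilted variables have a uniform sum. They therefore have the laws of $X_k^{\omega,0}$ for some $\omega$. Tilting is weakly continuous on laws supported in $[0,1]$, so it also commutes with the infinite convolutions in a digit scheme. Tilting back by $e^{-\lambda x}$ turns $X_k^{\omega,0}$ into $X_k^{\omega,\lambda}$. ∎

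### B. Proof of Theorem 2

We first show $2\Rightarrow1$. Let $\mathbb P\{Q=q\}=t_q$, and use the inputs $X_k^{\omega_q,\lambda^*}$ when $Q=q$. By (4) and (5), this is a MAC input. Its sum has density $p_{\lambda^*,1}$ for every $q$. Together with (3), this gives
$$\eta\ge h(p_{\lambda^*,1})\ge\gamma\ge\eta.$$
So $\Delta=0$, and Proposition 1 gives (6).

Next we show $1\Rightarrow2$. Take a MAC input attaining $\eta$, and discard the values of $Q$ that have probability zero. Then
$$\eta=h(S\mid Q)\le h(S)\le\gamma=\eta.$$
Thus $S$ is independent of $Q$, and its density $p^*$ attains $\gamma$.

**Lemma 2.** *For any ordering of the users, $p^*$ satisfies (2) strictly for $k=1,\dots,K-1$.*

*Proof.* Put $U=\sum_{j\le k}X_j$ and $V=\sum_{j>k}X_j$. Since $U\le A_k$,
$$\mathbb E[(S-A_k)_+]\le\mathbb E[V]\le\sum_{j>k}b_j .$$
Suppose that equality holds throughout. Then $(U+V-A_k)_+=V$ almost surely, so $U=A_k$ almost surely on $\{V>0\}$. Also $\mathbb E[V]>0$, so $\mathbb P\{V>0\mid Q=q\}>0$ for some $q$.

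Given $Q=q$, the variables $U$ and $V$ are independent. Hence $U=A_k$ almost surely given $Q=q$. The conditional density of $S$ is $p^*$, so $p^*$ vanishes almost everywhere on $[0,A_k]$.

Now let $g$ be the uniform density on $[0,b_1]\subseteq[0,A_k]$. User 1 can produce it alone. Hence $(1-t)p^*+tg$ is feasible for cooperating users. Its two components do not overlap, so its entropy is
$$(1-t)\gamma+t\log b_1-t\log t-(1-t)\log(1-t).$$
This exceeds $\gamma$ for small $t>0$, a contradiction. ∎

We claim that $h(p^*)\ge h(p_{\lambda^*,1})$. There are two cases.

- *Every $\alpha_k>\frac12$.* Cooperating users can send $X_k=a_kW$ with $W$ uniform on $[0,1]$. So $\gamma=0$, and the claim holds.
- *Some $\alpha_k\le\frac12$.* Order the users as in Proposition 2. Both $p^*$ and $p_{\lambda^*,1}$ have mean at most $b$. By Lemma 2, the mixture $(1-t)p^*+tp_{\lambda^*,1}$ satisfies all of (2) for small $t>0$. It is therefore feasible. Concavity of entropy gives $h(p^*)\ge(1-t)h(p^*)+t\,h(p_{\lambda^*,1})$, which is the claim.

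It follows from (3) that $p^*=p_{\lambda^*,1}$.

Apply Theorem 1 conditionally on each $Q=q$ to obtain a scheme $\omega_q$. By (4), the peak constraints give $|E_k(\omega_q)|\le a_k$. Both sides sum to one over $k$, so equality holds for every $k$. The average constraints are exactly (5), with $t_q=\mathbb P\{Q=q\}$. ∎

## VII. Signaling

For two users, a scheme with any prescribed peak vector can be built greedily. The radices are those of a Pierce expansion [13].

**Algorithm 1.** Start with budgets $(x_1,x_2)=(a_1,a_2)$ and $\ell=1$. Repeat the following steps.

1. If one budget is zero, give all further digits, with radix two, to the other user.
2. Otherwise let $r=\lfloor\ell/\min\{x_1,x_2\}\rfloor$. Give a digit of radix $r$ to a user with the larger budget.
3. Reduce that budget by $\ell-\ell/r$, and replace $\ell$ by $\ell/r$.

The budgets always sum to $\ell$, so $r\ge2$. The reduced budget is $\ell/r-\min\{x_1,x_2\}\ge0$. Since $\ell\to0$, the resulting peak vector is $(a_1,a_2)$. The same argument works if a step uses any smaller radix that is at least two.

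**Example 1** (Equal ratios). Let $\mathbf a=(\frac34,\frac14)$ and $\alpha_1=\alpha_2=\alpha<\frac12$. By concavity of $m$, the upper inequality in (7) always holds. So $\Delta=0$ exactly when
$$m(\tfrac12)-m(\tfrac14)\le\tfrac14m(1).$$
For $\lambda^*=8$, where $\alpha\approx0.125$, the two sides are about $0.0298$ and $0.0312$. The sum capacity is then given by (6). For $\lambda^*=4$, where $\alpha\approx0.231$, they are about $0.0672$ and $0.0578$, so $\Delta>0$.

**Example 2** (One dominant user). Consider the peak-limited channel with $\mathbf a=(1-2t,t,t)$ and $0<t<\frac12$. In a scheme with this peak vector, let $j$ be the first digit not owned by user 1. Its owner has peak at least $\ell_{j-1}/2$. Users 2 and 3 together have peak at most $\ell_{j-1}$. Hence $2t=\ell_{j-1}$, and $1/(2t)$ is an integer.

Conversely, suppose that $1/(2t)$ is an integer. Give a digit of that radix to user 1, one binary digit to user 2, and the rest to user 3. Thus $\Delta=0$ if and only if $1/(2t)$ is an integer. Even an arbitrarily dominant user does not ensure tightness.

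## VIII. Conclusion

Independent optical transmitters match cooperating ones at high SNR exactly when their constraints can be met by time sharing among digit schemes. For two users this happens on an open set of average constraints, whatever the peaks. For four or more users it happens only on a null set of peaks.

Two questions remain. The first is the value of $\Delta$ when it is positive. The second is whether $\mathcal G_3$ has positive area. Theorem 2 covers three users, but the dimension bound does not decide this question because $s_3>2$.

## Appendix A. Proof of Proposition 1

Let $G$ be standard Gaussian. For $W$ with a finite second moment,
$$h(W)=\tfrac12\log2\pi+\tfrac12\mathbb E[W^2]-D(W\Vert G).$$
Relative entropy is weakly lower semicontinuous. So if $W_i\in[0,1]$ converges weakly to $W$ and $\sigma_i\to0$, then, with $G$ independent of $W_i$,
$$\limsup_ih(W_i+\sigma_iG)\le h(W).\tag{9}$$
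The entropies on the left are also bounded above uniformly.

Since $h(S+Z\mid Q)\ge h(S\mid Q)$, we have $C(\sigma)+c_\sigma\ge\eta$.

For the reverse direction, take $\sigma_i\to0$ and MAC inputs within $o(1)$ of $C(\sigma_i)$, with $Q\in[K+2]$. Along a subsequence, the law of $Q$ and all the conditional input laws converge weakly. Conditional independence and (1) pass to the limit, so the limit is a MAC input. Apply (9) to each value of $Q$. Values whose probability tends to zero contribute at most $o(1)$, by the uniform upper bound. Along the subsequence we obtain
$$\limsup_i\bigl(C(\sigma_i)+c_{\sigma_i}\bigr)\le h(S\mid Q)\le\eta,$$
where $(S,Q)$ is the limit. This proves the expansion and shows that $\eta$ is attained. The same argument for joint laws, without $Q$, applies to $C_{\rm co}$ and $\gamma$. ∎

## Appendix B. Proof of Theorem 3

The schemes with all radices equal to two generate the attractor of the $K$ maps $\mathbf x\mapsto(\mathbf x+\mathbf e_k)/2$, where $\mathbf e_k$ is the $k$th unit vector. These maps send the relative interior of the simplex to disjoint subsets of itself. The attractor therefore has dimension $\log_2K$ [14].

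For the upper bound, a scheme whose owner is eventually constant has a rational peak vector. We discard these countably many vectors. In any other scheme, merge consecutive digits with the same owner by multiplying their radices. The peak vector does not change, and now $u_{j+1}\ne u_j$ for all $j$.

The first $J$ digits confine the peak vector to a simplex of diameter $\sqrt2\,\ell_J\le\sqrt2\cdot2^{-J}$. Summing over all choices of these digits gives
$$\sum\ell_J^{\,s}=K(K-1)^{J-1}(\zeta(s)-1)^J .$$
This tends to zero when $s>s_K$. Hence $\dim_{\rm H}\mathcal G_K\le s_K$.

Comparison with an integral gives
$$2^{-s}\le\zeta(s)-1\le2^{-s}\,\frac{s+1}{s-1},\qquad s>1.$$
It follows that $K-1\le2^{s_K}\le(K-1)\frac{s_K+1}{s_K-1}$, so $s_K=\log_2K+o(1)$. For $d=K-1\ge3$, it also gives $d(\zeta(d)-1)\le2d\,2^{-d}<1$. Thus $s_K<K-1$, and $\mathcal G_K$ is null in the simplex. Corollary 1 completes the proof. ∎

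## Appendix C. Proof of Theorem 4

By Theorem 2 and Corollary 1, $\Delta=0$ if and only if $b_2$ lies in the convex hull of the numbers $\int_{E_2(\omega)}w_{\lambda^*}$, taken over schemes with $|E_2|=a$. The equation for $b_1$ then holds automatically.

*Claim 1.* Let $j$ be the first digit owned by user 2. Then $a\ge\ell_{j-1}-\ell_j\ge\ell_{j-1}/2$, so $E_2\subseteq(0,2a]$. Since $w_{\lambda^*}$ is nonincreasing and $|E_2|=a$,
$$\int_a^{2a}w_{\lambda^*}\le\int_{E_2}w_{\lambda^*}\le\int_0^aw_{\lambda^*}.$$
This gives (7).

*Claim 2.* Let $1/a=2n$. Two schemes attain the ends of (7).

- Give one digit of radix $2n$ to user 1 and the rest to user 2. Then $E_2=(0,a]$.
- Give one digit of radix $n$ to user 1, omitting it if $n=1$. Give the next binary digit to user 2 and the rest to user 1. Then $E_2=(a,2a]$.

Time sharing fills the interval between them.

*Claim 3.* We first find two schemes with peak vector $(1-a,a)$ whose sets $E_2$ and $E_2'$ differ on a set of positive measure. For $a=\frac12$, use the two schemes above.

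For $a<\frac12$, Algorithm 1 uses a radix $r\ge3$ at its first or second step. Indeed, this happens at the first step if $a\le\frac13$. Otherwise the smaller budget at the second step is the fraction $1-2a\in(0,\frac13)$ of the current length.

At that step, let $\ell$ be the current length and $x\ell$ the smaller budget, so that $x>1/(r+1)$. The algorithm gives $(\ell/r,\ell]$ to the user with the larger budget. To get the second scheme, use radix $r-1$ instead and then continue with Algorithm 1. The other user now holds the fraction
$$(r-1)x>\frac{r-1}{r+1}\ge\frac12$$
of the remaining length, and so receives the next digit. That digit covers $(\ell/r,\ell/(r-1)]$. The two schemes therefore assign this interval to different users.

Let $f$ be the difference of the indicators of $E_2$ and $E_2'$, and put
$$F(\lambda)=\int_0^1f(\ell)\,w_\lambda(\ell)\,d\ell=-\int_0^1f(\ell)\,\beta'(\lambda\ell)\,d\ell .$$
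The function $F$ is real analytic on $\mathbb R$. Every odd Taylor coefficient of $\beta'$ is nonzero, since the even Bernoulli numbers are nonzero. If $F$ vanished identically, then $\int_0^1\ell f(\ell)\,\ell^{2i}\,d\ell=0$ for all $i\ge0$. Polynomials in $\ell^2$ are dense in $C[0,1]$, so $f$ would vanish almost everywhere. This is a contradiction.

Hence the two schemes give user 2 different means on an open interval of positive $\lambda$. These means are continuous in $\lambda$, and $\lambda^*$ is a continuous bijection from $b\in(0,\frac12)$ onto $(0,\infty)$. The pairs $(b_1,b_2)$ for which $b_2$ lies strictly between the two means thus form a nonempty open set, on which $\Delta=0$. ∎

## Appendix D. Proof of Theorem 5

Every achievable pair satisfies
$$R_1\le h(X_1+Z\mid Q)-c_\sigma,\qquad R_1+R_2\le h(S+Z\mid Q)-c_\sigma$$
for some MAC input in which $Q$ takes at most three values [11]. Take a sequence along which $R_2$ approaches its upper limit, and pass to a limiting input as in Appendix A. By (9), the limit satisfies
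$$h(X_1\mid Q)\ge\log a_1,\qquad \limsup R_2\le h(S\mid Q)-\log a_1 .$$
The first inequality forces $X_1$ to be uniform on $[0,a_1]$ given each value of $Q$ of positive probability.

Fix such a value. Write $S/a_1=N+T$, with $N$ an integer and $T\in[0,1)$. Since $X_1$ is uniform and independent of $X_2$, the variable $T$ is uniform. Hence $h(S)-\log a_1=H(N\mid T)$. Because $S/a_1\le n+1+\theta$, the integer $N$ has at most $n+2$ possible values when $T\le\theta$, and at most $n+1$ otherwise. This proves the upper bound (8).

For achievability, take $X_1$ uniform. For $X_2$ use Oettli's input for uniform noise [15]. That is, for $j=0,\dots,n$, let $X_2/a_1$ have the masses
$$\frac{n+1-j}{(n+1)(n+2)}\ \text{ at }j,\qquad\frac{j+1}{(n+1)(n+2)}\ \text{ at }j+\theta,$$
which are added if $\theta=0$. The density of $S/a_1$ at $j+t$ is $1/(n+2)$ for $0<t<\theta$ and $0\le j\le n+1$. It is $1/(n+1)$ for $\theta<t<1$ and $0\le j\le n$. So $h(S)-h(X_1)$ equals (8).

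Decoding user 2 first achieves
$$R_2=h(S+Z)-h(X_1+Z),\qquad R_1=h(X_1+Z)-c_\sigma.$$
By (9) and $h(W+Z)\ge h(W)$, these entropies converge to $h(S)$ and $\log a_1$ as $\sigma\downarrow0$. ∎

## References

[1] R.-H. Chen, L. Li, J. Zhang, W. Zhang, and J. Zhou, "On the capacity of MISO optical intensity channels with per-antenna intensity constraints," arXiv:2111.11637.

[2] J. Zhou and W. Zhang, "Bounds on the capacity region of the optical intensity multiple access channel," arXiv:1811.01362.

[3] L. Li, R.-H. Chen, and J. Zhou, "Distribution decomposition and sum-capacity results of two-user optical intensity multiple access channels," arXiv:2211.06691.

[4] A. Lapidoth, S. M. Moser, and M. A. Wigger, "On the capacity of free-space optical intensity channels," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

[5] A. Chaaban, O. M. S. Al-Ebraheemy, T. Y. Al-Naffouri, and M.-S. Alouini, "Capacity bounds for the Gaussian IM-DD optical multiple-access channel," *IEEE Trans. Wireless Commun.*, vol. 16, 2017.

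[6] T. Lewis, "The factorization of the rectangular distribution," *J. Appl. Probab.*, vol. 4, 1967.

[7] A. Tortrat, "Sur un théorème de Lewis et la décomposition en facteurs premiers de la loi rectangulaire," *J. Appl. Probab.*, vol. 6, 1969.

[8] J.-P. Gabardo and C.-K. Lai, "Spectral measures associated with the factorization of the Lebesgue measure on a set via convolution," *J. Fourier Anal. Appl.*, vol. 20, 2014.

[9] E. Ordentlich, "Maximizing the entropy of a sum of independent bounded random variables," *IEEE Trans. Inf. Theory*, vol. 52, 2006.

[10] M. Kovačević, "On the maximum entropy of a sum of independent discrete random variables," arXiv:2008.01138; and "Maximum entropy of sums of independent ternary random variables," arXiv:2605.11831.

[11] A. El Gamal and Y.-H. Kim, *Network Information Theory*. Cambridge University Press, 2011.

[12] G. Marsaglia, "Random variables with independent binary digits," *Ann. Math. Statist.*, vol. 42, 1971.

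[13] T. A. Pierce, "On an algorithm and its use in approximating roots of algebraic equations," *Amer. Math. Monthly*, vol. 36, 1929.

[14] J. E. Hutchinson, "Fractals and self-similarity," *Indiana Univ. Math. J.*, vol. 30, 1981.

[15] W. Oettli, "Capacity-achieving input distributions for some amplitude-limited channels with additive noise," *IEEE Trans. Inf. Theory*, vol. 20, 1974.
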